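# Consensus in Linear Time with Linearly Many Bits, via ST-Robust Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ synchronous processes, of which up to $t$ may crash, binary consensus asks the survivors to agree on one of the input bits. A deterministic protocol needs $\Omega(t)$ rounds and $\Omega(n)$ bits. It has been known since 1995 that $O(n)$ bits suffice in exponential time, but both bounds had been met together only for $t=O(n/\log n)$. We meet both whenever a constant fraction of the processes survives. For all constants $\alpha<1$ and $\eta>0$, and all $t\le\alpha n$, we give a deterministic protocol that takes at most $(1+\eta)t+1$ rounds and sends $O(n)$ one-bit messages. Our main tool is a *quorum network*. This is a linear size monotone network that never accepts when few of its nodes are active, and accepts in many places when few are inactive. We build quorum networks from the maximally ST-robust graphs of Blocki and Cinkoske. We also obtain bit-efficient protocols for reliable broadcast and atomic commit.

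## 1 Introduction

Given $n$ processes with names in $[n]=\{1,\dots,n\}$, we consider protocols that run in synchronous rounds. In each round a process may send a message to every process, and a receiver knows who sent each message. Up to $t$ processes *crash*. An adversary chooses which messages are delivered in the sender's crash round, and the sender is silent afterwards. A process is *live* until it crashes, and *nonfaulty* if it never does.

A protocol solves *consensus* if every nonfaulty process decides, all decisions are equal, and the decision is the input bit of some process. We count all messages, including those sent by processes that later crash.

Deterministic consensus requires $t+1$ rounds when $t\le n-2$ [6], and it requires $\Omega(n)$ messages [1]. Galil, Mayer and Yung [7] gave a protocol with $O(n)$ messages and $O(n^{1+\epsilon})$ rounds. They also achieved $O(n)$ *bits*, but in exponentially many rounds. Among protocols with $O(t)$ rounds, that of Chlebus, Kowalski and Strojnowski [5] sends $O(n\log^2 n)$ bits for $t<n/3$, and $O(n\log^4 n)$ bits for any $t<n$. Chlebus, Kowalski and Olkowski [4] reduced this to $O(n+t\log t)$ bits for $t<n/5$, which is optimal when $t=O(n/\log n)$. For $t=\alpha n$ they gave a protocol with $n+O(\log n)$ rounds and $O(n\log n/(1-\alpha)^8)$ bits.

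The challenge set in [4] is to attain $O(t)$ rounds and $O(n)$ bits for $t$ as close to $n$ as possible. It has remained open even for $t=n/100$. Flooding an expander already makes *almost* all processes agree with $O(n)$ bits. The difficulty is that a process must be sure that it is not in the small minority. The protocols of [4, 5] check this by logarithmically many rounds of probing on an expander, and every one of those rounds costs a linear number of bits.

### 1.1 Contributions

Our main result resolves this challenge for every constant fraction of crashes. Writing $\beta=1-t/n$, we solve consensus in $(1+\eta)t+1$ rounds with $O(n/(\eta\beta)^2)$ one-bit messages, for any $0<\eta\le 1$ (Theorem 8). For constant $\beta$ and $\eta$, the number of bits is optimal up to a constant factor, and the number of rounds is optimal up to a factor $1+\eta$ and one additional round. We replace repeated probing by one pass through the following object.

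**Definition 1 (Monotone Network).** A monotone network is a DAG in which every node $v$ has a finite lattice $\Lambda_v$ of values with least element $\bot$, and a monotone rule $F_v$ that maps the values of its parents to $\Lambda_v$. An upward closed, possibly empty, subset of $\Lambda_v\setminus\{\bot\}$ is designated as *accepting*. Given a set $X$ of *active* nodes, we define $\mathrm{val}_X(v)$ in topological order. It is $F_v$ applied to the values of the parents if $v\in X$, and $\bot$ otherwise. The node $v$ *accepts* if $\mathrm{val}_X(v)$ is accepting.

**Definition 2 (Quorum Network).** A monotone network is a $k$-quorum network if no node accepts whenever at most $k$ nodes are active, and at least $k$ nodes accept whenever at most $k$ nodes are inactive.

Our quorum networks rest on an idea of Blocki and Cinkoske [2], who developed it for depth-robust graphs. They replace a high degree node by a *metanode* of linear size and constant indegree, in which $k$ deletions cost only $k$ inputs and $k$ outputs. All the remaining inputs still reach all the remaining outputs. Such a graph is called maximally ST-robust.

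Intuitively, on an ST-robust graph each output can collect the names of the inputs that reach it, and accept if it has collected enough. This uses linearly many messages, but each is a list of linear length. We therefore use only ST-robust graphs of polylogarithmic size, and we use them in two ways.

- We substitute them for the vertices of an expander of degree $\Theta(\log n)$. Four such layers shrink a small minority by a polylogarithmic factor.
- We replace the nodes of one ST-robust graph by large batches, and its edges by expanders. The minority now dies out along long paths. Those paths exist after crashes, although each batch communicates with only a constant number of earlier batches.

Every value in the network is short enough to be encoded by the round in which one bit is sent.

Several other ingredients are not ours. The outline of flooding, checking and then querying with growing degree is from [4]. Passing information through timing goes back to Lamport [8] and was used for consensus in [7]. Simulating a node by a committee is due to Bracha [3], and shrinking an error set by majority votes on an expander is familiar from Pippenger [10]. The graphs of [2] are themselves built from Schnitger's depth-robust graphs and grates [11].

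We do not settle the range $t=n-o(n)$, where our bound is superlinear. The protocol is deterministic, but some of its fixed tables are shown to exist by probabilistic arguments, and the hidden constants are very large.

## 2 From Quorum Networks to Consensus

In this section we derive the protocol from the following theorem, which is proved in Section 3. Logarithms are to base 2. The depth of a node is the length of a longest path ending at it.

**Theorem 3 (Key Building Block).** There are integers $C,N_0$ and a constant $0<\kappa<1$ with the following property. For every $N\ge N_0$ there is a $\kappa N$-quorum network $Q_N$ with at most $CN$ nodes, indegree at most $C$, depth at most $C\log^2N$, and $|\Lambda_v|\le CN^{1/4}$ for every node $v$.

We also use two standard facts, whose proofs are in Appendix A.

**Lemma 4.** For all $w\ge1$ and $d\ge3$ there is a $d$-regular bipartite multigraph $E(w,d)$, with both sides equal to $[w]$, such that the following hold for every set $X$ of vertices on one side.

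1. If $|X|\le w/4$, then at most $64|X|/d$ vertices of the other side have at least $d/2$ edges to $X$.
2. If $X\neq\emptyset$, then at most $4w^2/(d|X|)$ vertices of the other side have no edge to $X$.

**Lemma 5.** Let $0<\theta\le1$ and $K=\lceil 8/\theta\rceil$. There are lists $\pi_1,\dots,\pi_N\in[N]^{KN}$ with the following property. For every $Y\subseteq[N]$ with $|Y|\ge\theta N$, each list has an entry in $Y$, and the positions of the first such entries sum to at most $KN$.

### 2.1 Protocol Definition

Given $0<\beta\le1$, we set
$$D=\left\lceil \frac{16C}{\kappa\beta}\right\rceil,\qquad \theta=\frac{\kappa}{CD}.$$
Note that $\theta=\Theta(\beta)$ and $\theta\le\beta/16$. Our first construction lets a set of *participants* among the processes in $[N]$ simulate $Q_N$.

**Construction 6 (Test).** Give each node of $Q_N$ a label in $[N]$, using every label at most $C$ times. The *hosts* of a node are the neighbors of its label in $E(N,D)$. Thus a node has at most $D$ hosts, and a process hosts at most $CD$ nodes. At most $C^2D$ edges enter the nodes that a process hosts, and we fix a numbering of these edges for each process. We also number the values in each $\Lambda_v$.

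Time is divided into one window for each depth $h=0,1,\dots$ that occurs in $Q_N$. A window has one round for each pair consisting of an edge number and a value number. In window $h$, each participating host $p$ of each node $v$ of depth $h$ does the following.

1. For each parent $u$ of $v$, it takes the join of all values that it has received for the edge $(u,v)$, or $\bot$ if there are none. It applies $F_v$ to these joins and calls the result $x_p(v)$.
2. For each edge $(v,v')$ and each host $p'$ of $v'$, it sends one bit to $p'$. It does so in the round given by the number of $(v,v')$ at $p'$ and the number of $x_p(v)$.

The receiver reads the edge and the value from the round. A participant $p$ *accepts* if some $x_p(v)$ is accepting. Processes that do not participate send nothing.

**Construction 7 (Agree).** Let $\beta=1-t/n$ and $N=\min\{n,2t\}$, and call the processes in $[N]$ the *core*. Let
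$$\gamma=\min\{\theta,\eta/4\},\qquad d=\lceil4/\gamma^2\rceil,\qquad R=t+\lceil\gamma N\rceil .$$

1. **Flood.** This stage lasts $R$ rounds. Each core process initially holds its input. A process that holds 0 and receives a message switches to 1. A process is *due* in round 1 if its input is 1, and in round $r+1$ if it switches in round $r$. When process $p$ is due, it sends one bit to each right neighbor of the left vertex $p$ in $E(N,d)$.
2. **Certify.** For $a=0$ and then $a=1$, run Construction 6, with the live core processes that hold $a$ as participants. A process that accepts in the test for $a$ is *certified for $a$*, and it *learns* $a$.
3. **Query.** This stage has steps $i=0,\dots,\lfloor\log KN\rfloor$ of two rounds each. Process $p\in[n]$ uses the list $\pi_j$ of Lemma 5 with $j\equiv p\pmod N$. If $p$ has not yet learned a value, then in step $i$ it sends one bit to the entries in positions $2^i,\dots,2^{i+1}-1$ of its list, as far as the list extends. A process certified for $a$ answers each query with $a$. A process that receives an answer learns it.

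At the end, every live process decides the value that it has learned.

### 2.2 Proof of Main Theorem

We can now state our main result. The constant hidden in it is absolute.

**Theorem 8.** Let $0\le t<n$, $\beta=1-t/n$ and $0<\eta\le1$. There is a deterministic consensus protocol that tolerates $t$ crashes, takes at most $(1+\eta)t+1$ rounds, and sends $O(n/(\eta\beta)^2)$ one-bit messages.

We first analyze the test and the flooding stage.

**Lemma 9.** Construction 6 takes $O(\beta^{-1}N^{1/4}\log^2N)$ rounds and sends $O(N/\beta^2)$ messages. Moreover, the following hold in every execution.

1. If there are at most $\theta N$ participants, then no process accepts.
2. If at least $\beta N/4$ participants are nonfaulty, then at least $\theta N$ nonfaulty participants accept.

*Proof.* There are $O(\log^2N)$ windows of $O(DN^{1/4})$ rounds each. The network has at most $C^2N$ edges, and each causes at most $D^2$ messages.

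For (1), let $X$ be the set of nodes with a participating host. We claim that every computed value satisfies $x_p(v)\le\mathrm{val}_X(v)$. By induction, every value received for an edge $(u,v)$ is at most $\mathrm{val}_X(u)$, and hence so is their join. The claim follows because $v\in X$ and $F_v$ is monotone. Now $|X|\le CD\cdot\theta N=\kappa N$, so no value $\mathrm{val}_X(v)$ is accepting. Accepting sets are upward closed, so no value $x_p(v)$ is accepting either.

For (2), let $P$ be the set of nonfaulty participants, and let $X$ be the set of nodes with a host in $P$. By Lemma 4(2), at most $16N/(D\beta)\le\kappa N/C$ labels have no neighbor in $P$. Thus at most $\kappa N$ nodes lie outside $X$.

We claim that $x_p(v)\ge\mathrm{val}_X(v)$ whenever $p\in P$ hosts $v$. Consider a parent $u$ of $v$. If $u\notin X$, then $\mathrm{val}_X(u)=\bot$. Otherwise $u$ has a host in $P$, which by induction delivers a value of at least $\mathrm{val}_X(u)$ to $p$ in an earlier window. In both cases the join for $(u,v)$ is at least $\mathrm{val}_X(u)$, and the claim follows by monotonicity.

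At least $\kappa N$ nodes accept under $X$. Each of them lies in $X$, so it has a host in $P$, and that host accepts. Since a process hosts at most $CD$ nodes, at least $\kappa N/(CD)=\theta N$ members of $P$ accept. ∎

**Lemma 10.** Suppose that at most $R-\gamma N$ processes crash. At the end of the flooding stage, one of the two values is held by at most $\gamma N$ live core processes.

*Proof.* Let $X$ be the set of processes that were due in one of the $R$ rounds and completed that round without crashing.

Suppose that $|X|\ge\gamma N$. A live process that holds 0 is not a neighbor of $X$. By Lemma 4(2) there are at most $4N/(d\gamma)\le\gamma N$ such processes.

Suppose instead that $|X|<\gamma N$. A process is due at most once, and a process that is due either belongs to $X$ or crashes. Hence fewer than $R$ processes are due during the stage, and there is a round $r\le R$ in which none is. No process switches in round $r$ or later. Every live process that holds 1 was therefore due before round $r$, and so belongs to $X$. ∎

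*Proof of Theorem 8.* Let $C_1\ge N_0$ be a sufficiently large absolute constant.

If $t<C_1/(\eta\beta)^2$, we use the standard rotating coordinator protocol. In round $i=1,\dots,t+1$, process $i$ sends its current value to everyone, and each receiver adopts it. One of these processes is nonfaulty, and all live processes agree from its round on. This takes $t+1$ rounds and at most $(t+1)n=O(n/(\eta\beta)^2)$ messages.

Otherwise we use Construction 7. Note that $N_0\le t\le N\le2t$. At least $N-t\ge\beta N/2$ core processes are nonfaulty, both when $N=n$ and when $N=2t$.

*Correctness.* By Lemma 10 there is a value $a$ such that at most $\gamma N\le\theta N$ live core processes hold $1-a$ after flooding. By Lemma 9(1), no process is certified for $1-a$. Thus $a$ is the only value that is ever learned.

At least $\beta N/2-\theta N\ge\beta N/4$ nonfaulty core processes hold $a$. By Lemma 9(2), a set $Y$ of at least $\theta N$ nonfaulty processes is certified for $a$. Every list has an entry in $Y$, so every process that is live at the end has learned $a$. Finally, $a$ is an input, because a process holds 0 only if its own input is 0, and holds 1 only if some input is 1.

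*Messages.* Flooding sends at most $dN=O(N/(\eta\beta)^2)$ messages, and the two tests send $O(N/\beta^2)$.

Let $h_j$ be the first position of $\pi_j$ that holds a member of $Y$. A process that uses $\pi_j$ sends no query after the step containing position $h_j$, so it sends fewer than $2h_j$ queries. Each list is used by at most $\lceil n/N\rceil$ processes, and each query has at most one answer. By Lemma 5, the last stage sends at most $4KN\lceil n/N\rceil=O(n/\beta)$ messages.

*Rounds.* Flooding takes $R\le t+\eta t/2+1$ rounds. The other two stages take
$$O\big(\beta^{-1}N^{1/4}\log^2N+\log(N/\beta)\big)=O(\sqrt t/\beta)$$
rounds. Since $\sqrt t/\beta\le\eta t/\sqrt{C_1}$, this is at most $\eta t/2$ when $C_1$ is large enough. ∎

**Corollary 11 (of Theorem 8).** For every constant $\alpha<1$ and all $t\le\alpha n$, consensus can be solved deterministically with $O(t+1)$ rounds and $O(n)$ bits.

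## 3 Quorum Networks

In this section we prove Theorem 3. We first recall the graphs that we need. We then build a *filter*, which shrinks a small active set by a polylogarithmic factor. Finally, we attach a second network that eliminates whatever passes the filter.

### 3.1 Technical Ingredients

**ST-Robust Graphs.** We use the following result as a black box. It is the construction of maximally ST-robust graphs with depth $s^{1-\epsilon}$ from [2, Section 3.3], taken with $\epsilon=1/2$.

**Theorem 12 (Blocki and Cinkoske [2]).** There is an integer $c$ such that, for every sufficiently large $s$, there is a DAG $G_s$ with the following properties. It has at most $cs$ nodes and indegree at most $c$. It has $s$ designated sources, called inputs, and $s$ designated sinks, called outputs. For every set $S$ of $k\le s$ nodes, there are $s-k$ inputs and $s-k$ outputs such that each of these inputs is joined to each of these outputs by a path in $G_s-S$ with at least $\sqrt s$ nodes.

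**Parameters.** Given a sufficiently large $N$, we set
$$s=\left\lceil\tfrac14\log N\right\rceil,\qquad L=4s+1,\qquad m=L^2 .$$
Let $b$ be the number of nodes of $G_m$, so that $m\le b\le cm$. We also set
$$w=s\left\lceil \frac{N}{sb}\right\rceil,\qquad W=bw,\qquad q=W/s .$$
For large $N$ we have $N\le W\le2N$. Since $b\le25cs^2$, we also have
$$b\le(s/64)^3.\tag{1}$$

### 3.2 Linear Size Filters

The filter would be a stack of majority gates of fan-in $s$, joined by expanders, if we could afford such gates. We replace each gate by an ST-robust metanode.

**Construction 13 (Filter).** There are four layers, each consisting of $q$ disjoint copies of $G_s$. For $\ell=1,2,3$, place the graph $E(q,s)$ between the copies of layer $\ell$ and those of layer $\ell+1$. Realize each of its edges as a directed edge from an output of the earlier copy to an input of the later copy, using every output and every input exactly once.

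The values are subsets of $[s]$, ordered by inclusion, and none is accepting. An output *fires* if its value has at least $s/2$ elements. The rules for active nodes are as follows.

- The $i$th input of a copy in layer 1 has value $\{i\}$.
- The $i$th input of a copy in a later layer has value $\{i\}$ if its parent fires, and $\emptyset$ otherwise.
- Every other node has the union of the values of its parents.

Each layer has $W$ outputs. We call an input *on* if its value is nonempty.

**Lemma 14.** The filter has the following properties.

1. If at most $W/8$ of its nodes are active, then at most $w/4$ outputs of layer 4 fire.
2. If $k$ of its nodes are inactive, then at most $16k$ outputs of layer 4 fail to fire.

*Proof.* For (1), call a copy *hot* if at least $s/2$ of its inputs are on. The value of any node in a copy contains only indices of inputs that are on. Hence only hot copies have outputs that fire.

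A hot copy has at least $s/2$ active nodes, so layer 1 has at most $W/(4s)=q/4$ hot copies. A hot copy of layer $\ell+1$ has at least $s/2$ edges of $E(q,s)$ to hot copies of layer $\ell$. By Lemma 4(1), the number of hot copies shrinks by a factor of at least $s/64\geq 1$ from each layer to the next. By (1), the number of outputs of layer 4 that fire is at most
$$s\cdot\frac q4\cdot\left(\frac{64}{s}\right)^3\le\frac{W}{4b}=\frac w4 .$$

For (2), consider one copy. Let $S$ consist of its inactive nodes and its inputs that are not on. If $|S|\le s/2$, then Theorem 12 gives $s-|S|$ outputs, each of which is reached from $s-|S|\ge s/2$ inputs by paths that avoid $S$. All of these outputs fire. If $|S|>s/2$, then the copy has only $s<2|S|$ outputs. In both cases at most $2|S|$ outputs of the copy fail to fire.

Let $k_\ell$ be the number of inactive nodes in layer $\ell$. Let $u_\ell$ be the number of its outputs that fail to fire, with $u_0=0$. The sizes of the sets $S$ in layer $\ell$ sum to at most $k_\ell+u_{\ell-1}$. Therefore $u_\ell\le2(k_\ell+u_{\ell-1})$, and so $u_4\le16k$. ∎

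### 3.3 Constructing Quorum Networks

What passes the filter from a small active set now fits in a quarter of one *batch* of $w$ nodes. A sequence of $L$ batches joined by expanders would eliminate it. However, deleting one batch would cut such a sequence, so we arrange the batches along $G_m$.

**Construction 15 ($Q_N$).** Begin with the filter, and let $\Delta=256c$. For every node $j$ of $G_m$, add a batch $B_j$ of $w$ new nodes. Match the $W$ outputs of layer 4 to the $W$ new nodes, and add an edge from each output to its partner. For every edge $(i,j)$ of $G_m$, add a copy of $E(w,\Delta)$ directed from $B_i$ to $B_j$.

A new node takes a value in $\{0,1,\dots,L\}$, called its *grade*. Here $\bot=0$, and only $L$ is accepting. An active node $v\in B_j$ has grade 0 if its partner does not fire. Otherwise its grade is the largest $g\in\{1,\dots,L\}$ for which one of the following holds:

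- $g=1$; or
- for some parent $i$ of $j$ in $G_m$, at least $\Delta/2$ of the edges from $B_i$ to $v$ start at nodes of grade at least $g-1$.

Parallel edges are counted with multiplicity. All rules in $Q_N$ are monotone.

**Lemma 16.** Let $\kappa=1/(256c)$. Then $Q_N$ is a $\kappa N$-quorum network.

*Proof.* We prove the two requirements of Definition 2 as separate claims.

**Claim 17.** If at most $\kappa N$ nodes are active, then no node has grade $L$.

*Proof.* Let $a_g$ be the largest number of nodes of grade at least $g$ in any one batch. Since $\kappa N\le W/8$, Lemma 14(1) gives $a_1\le w/4$. Hence $a_g\le w/4$ for all $g\ge1$.

Let $g\ge1$. A node of $B_j$ with grade at least $g+1$ has, for some parent $i$ of $j$, at least $\Delta/2$ edges from nodes of $B_i$ with grade at least $g$. There are at most $c$ choices of $i$, so Lemma 4(1) gives
$$a_{g+1}\le c\cdot\frac{64a_g}{\Delta}=\frac{a_g}4 .$$
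Since $w\le2N\le2^L$, we obtain $a_L\le w/4^L<1$. ∎

**Claim 18.** If at most $\kappa N$ nodes are inactive, then at least $\kappa N$ nodes have grade $L$.

*Proof.* A batch node has grade 0 only if it is inactive or its partner fails to fire. By Lemma 14(2), at most $16\kappa N$ batch nodes have grade 0. Call a batch *damaged* if more than $w/8$ of its nodes have grade 0. Since $N\le W\le cmw$, the number of damaged batches is at most
$$\frac{128\kappa N}{w}\le 128\kappa cm=\frac m2 .$$

Apply Theorem 12 to $G_m$, deleting the nodes whose batches are damaged. At least $m/2$ outputs of $G_m$ are then the ends of paths with at least $\sqrt m=L$ nodes, none of whose batches is damaged. Fix such an output, and let $j_1,\dots,j_L$ be the last $L$ nodes of its path.

We show by induction on $g$ that at most $w/4$ nodes of $B_{j_g}$ have grade less than $g$. For $g=1$ this holds because $B_{j_1}$ is not damaged. Suppose that it holds for some $g<L$, and let $Z$ be the set of nodes of $B_{j_g}$ with grade less than $g$. By Lemma 4(1), at most $64|Z|/\Delta\le w/16$ nodes of $B_{j_{g+1}}$ have at least $\Delta/2$ edges from $Z$. At most $w/8$ nodes of that batch have grade 0. Every other node of the batch is active, has a partner that fires, and has more than $\Delta/2$ edges from $B_{j_g}\setminus Z$. Its grade is therefore at least $g+1$. Since $w/16+w/8\le w/4$, the induction is complete.

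Thus each of at least $m/2$ batches contains at least $3w/4$ nodes of grade $L$. In total there are at least $3mw/8\ge3N/(8c)\ge\kappa N$ such nodes. ∎

Together, the two claims prove the lemma. ∎

*Proof of Theorem 3.* By Lemma 16, it remains to check the size bounds. The network has at most $4cW+W\le10cN$ nodes, and its indegree is at most $c\Delta+1$. A path has at most $cs$ nodes in each layer of the filter and at most one node in each batch. The depth is therefore at most $4cs+b=O(\log^2N)$. Each node has either $2^s\le2N^{1/4}$ or $L+1$ possible values. ∎

## 4 Applications

We give two further uses of the protocol. The first concerns other agreement problems. The second removes the need for a bound on the number of crashes.

### 4.1 Reliable Broadcast and Atomic Commit

In *terminating reliable broadcast*, a known source has an $\ell$-bit string $x$, where $\ell\ge1$. All nonfaulty processes must produce the same output, which is either $x$ or a special failure symbol. The output must be $x$ if the source is nonfaulty.

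**Theorem 19.** For all constants $\alpha<1$ and $\eta>0$, and all $t\le\alpha n$, terminating reliable broadcast can be solved deterministically in at most $(1+\eta)t+2$ rounds with $O(n\ell)$ bits.

*Proof.* The source first sends $x$ to everyone. We then run the protocol of Theorem 8, where a process has input 1 exactly when it has received $x$. If the source is nonfaulty, we may regard processes that have already crashed as having input 1, so the decision is 1.

Append $x$ to every flooding message, and to every answer or coordinator message that carries the value 1. By induction, every process that holds or learns 1 knows $x$. A process outputs $x$ if it decides 1, and the failure symbol otherwise. ∎

In *non-blocking atomic commit*, each process votes yes or no. All nonfaulty processes must decide, and all decisions must agree. They may commit only if every vote is yes, and they must commit if every vote is yes and no process crashes.

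**Corollary 20 (of Theorem 19).** Under the same assumptions, non-blocking atomic commit can be solved in at most $(1+\eta)t+3$ rounds with $O(n)$ bits.

*Proof.* Each process sends its vote to process 1. That process broadcasts 1 if it has $n$ yes votes, and 0 otherwise. A process commits exactly when its output from the broadcast is 1. ∎

### 4.2 Arbitrarily Many Crashes

Lemma 9(1) holds however many processes crash. We can therefore keep the protocol correct in all executions, while paying only $O(n)$ bits unless almost every process fails.

**Theorem 21.** For every constant $0<\beta\le 1$ there is a deterministic protocol that solves consensus in $O(n)$ rounds under any number of crashes. It sends $O(n)$ bits in every execution in which at least $\beta n$ processes are nonfaulty.

*Proof.* For $n<N_0$, use $n$ rounds of the rotating coordinator protocol. Otherwise, run the three stages of Construction 7 with the given $\beta$ and with $N=n$, $\gamma=\theta$ and $R=2n$, but postpone the decision. Lemma 10 now applies to every execution. By Lemma 9(1), at most one value $a$ is learned, and if it is learned then it is an input. Call a process *settled* if it has learned $a$.

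Each unsettled process now queries everyone, and settled processes answer with $a$. An unsettled process takes $a$ as its current value if it gets an answer, and otherwise takes its own input. The unsettled processes then run $n$ rounds of the rotating coordinator protocol among themselves, with settled processes staying silent in their rounds. Finally, settled processes decide $a$ and the others decide their current values.

If some settled process is nonfaulty, then every live unsettled process receives $a$ from it, so all decisions equal $a$. If not, then every nonfaulty process is unsettled, and all live unsettled processes agree after the round of the first nonfaulty one. In both cases the decision is an input.

Suppose that at least $\beta n$ processes are nonfaulty. As in the proof of Theorem 8, the first three stages send $O(n)$ bits and leave every live process settled. No further message is sent. ∎

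## Appendix A: Missing Proofs

**Reminder of Lemma 4.** *For all $w\ge1$ and $d\ge3$ there is a $d$-regular bipartite multigraph with $w$ vertices on each side such that, for every set $X$ on one side: (1) if $|X|\le w/4$, at most $64|X|/d$ vertices have at least $d/2$ edges to $X$; (2) if $X\ne\emptyset$, at most $4w^2/(d|X|)$ vertices of the other side have no edge to $X$.*

*Proof of Lemma 4.* Marcus, Spielman and Srivastava [9] prove that, for all $w\ge1$ and $d\ge3$, there is a $d$-regular bipartite multigraph with $w$ vertices on each side whose biadjacency matrix $A$ has every singular value other than the largest bounded by $2\sqrt{d-1}$.

Let $\rho=|X|/w$, and let $e(v)$ be the number of edges between $X$ and a vertex $v$ of the other side. Transposing $A$ if necessary, and noting that $\mathbf 1_X-\rho\mathbf 1$ is orthogonal to $\mathbf 1$, we have
$$\sum_v\big(e(v)-\rho d\big)^2=\|A(\mathbf 1_X-\rho\mathbf 1)\|^2\le4d|X| .$$
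If $\rho\le1/4$, each vertex with $e(v)\ge d/2$ contributes at least $d^2/16$ to this sum, which gives (1). Each vertex with $e(v)=0$ contributes $(\rho d)^2$, which gives (2). ∎

**Reminder of Lemma 5.** *Let $0<\theta\le1$ and $K=\lceil8/\theta\rceil$. There are lists $\pi_1,\dots,\pi_N\in[N]^{KN}$ such that, for every $Y\subseteq[N]$ with $|Y|\ge\theta N$, each list has an entry in $Y$, and the positions of the first such entries sum to at most $KN$.*

*Proof of Lemma 5.* Choose $N$ infinite lists with independent uniform entries, and fix $Y$. Read the first list until an entry of $Y$ appears, then read the second list in the same way, and so on. The sum of the positions exceeds $KN$ exactly when fewer than $N$ of the first $KN$ entries read lie in $Y$.

This has the same probability as the event that a binomial variable with $KN$ trials and success probability $|Y|/N$ is less than $N$. Its mean $\mu$ is at least $8N$, so by the Chernoff bound the probability is at most $e^{-\mu/8}\le e^{-N}$. There are at most $2^N$ sets $Y$, so some choice of lists works for all of them. Truncate each list to its first $KN$ entries. ∎
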